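\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\W}{\mathbb{W}}
\newcommand{\hW}{\widehat W}
\newcommand{\hH}{\widehat H}
\newcommand{\F}{\mathsf{F}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
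\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title{Formal completions of N\'eron models for tori with arbitrary splitting fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed formula for the logarithm of the formal completion of the
N\'eron model of any algebraic torus over a number field. The splitting field
may be non-abelian and wildly ramified. The formula rests on a sharp bound for
the power of the Verschiebung that kills the Tate cohomology of Witt vectors.
For tori split over an abelian extension of $\Q$, we also give a formula that
involves only the Galois representation.
\end{abstract}

\section*{Introduction}

Honda \cite{Ho1} discovered that the completion of the N\'eron model of an
elliptic curve over $\Q$ can be read off from its $L$-series. Deninger and Nart
\cite{DN} found an analogue for certain tori, valid after some primes are
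inverted. Demchenko, Gurevich and Xarles \cite[Theorem 5]{DGX} determined the
completion over $\Z$ itself for tori over $\Q$ whose splitting field is
\emph{abelian and tamely ramified}. Its logarithm is then $\sum A_kX^k/k$, where
the integer matrices $A_k$ depend completely multiplicatively on $k$. Tameness
enters through Edixhoven's description of the N\'eron model as a scheme of fixed
points \cite{Ed}, which fails for wild extensions. Formal norm tori were studied
afterwards in \cite{DG}. For general tori, Chai, Yu and de Shalit \cite{CY}
computed the volume of the Lie algebra of the N\'eron model, but we know of no
earlier formula for this lattice itself or for the formal group.

The present paper removes both hypotheses on the splitting field and allows any
number field as the base. For every torus, the logarithm turns out to be
$$
\sum_{k\ge1}\ \prod_{\ell\mid k}\bigl(1-\ell^{\varphi(N)}\bigr)\,
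B_1^{-1}B_k\,\frac{X^k}{k}.
$$
Here $N$ is an integer read off from the ramification indices, and the entries
of $B_k$ are weighted power sums of the conjugates of an integral basis. The
weights come from one explicit finite system of linear equations over $\Z$. (If
the Lie algebra is not a free module, the formula holds locally on the base.)
The method is to work with curves in the sense of Cartier \cite{Ca} and to
control them by a duality for Witt vectors.

Section~1 collects the facts about Witt vectors that we need. In Section~2 we
identify the curves on the N\'eron model with Galois invariant Witt vectors
(Theorem~\ref{curves}). Thus Edixhoven's description remains true for curves,
whatever the ramification.

Section~3 concerns Galois extensions of $p$-adic fields. We show that the Tate
cohomology of the Witt vectors, with coefficients in any lattice, is killed by
the $h$-th power of the Verschiebung once $p^h>e/(p-1)$, where $e$ is the
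absolute ramification index. The bound is sharp (Theorem~\ref{kill}). With
trivial coefficients, the first cohomology group was studied by Hesselholt
\cite{He} and shown to vanish by Hogadi and Pisolkar \cite{HP}; Ong \cite{On}
gave a bound of the same shape as ours for that problem in degree $p$. Our
duality is modelled on that of Tate and Nakayama. It is akin to the dualities
for two-dimensional fields in \cite{Ka} and \cite{HS}, which we do not use.

Section~4 contains the main theorem, namely the formula above together with a
formula for the Lie algebra (Theorem~\ref{main}).

In Section~5 we treat all tori split over an abelian extension of $\Q$. Here the
logarithm can be written in terms of the Galois representation alone
(Theorem~\ref{abel}), and for tame extensions we recover the formula of
\cite{DGX}. We also determine exactly which tori over $\Q$ admit a logarithm with
completely multiplicative integer coefficients $A_k$
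(Proposition~\ref{range}).

Finally, Section~6 shows that completing the N\'eron model is a fully faithful
functor on all tori over a number field (Theorem~\ref{full}). For tame abelian
tori over $\Q$ this is \cite[Proposition 9.3]{DGX}.

The following notation is fixed. The field $L$ is a finite extension of $\Q$ or
of $\Q_p$, and $K/L$ is a finite Galois extension with group $G$. A
\emph{$G$-lattice} is a $G$-module which is free of finite rank over $\Z$.
Unmarked tensor products are over $\Z$ and carry the diagonal action. We write
$\Tr=\sum_{\sigma\in G}\sigma$, $\Nm$ for the field norm, $\hH^i$ for Tate
cohomology, and $A^\vee=\Hom(A,\Q/\Z)$. The letters $p$ and $\ell$ denote primes,
and $\varphi$ is Euler's function. For a column $X$ of variables
$x_1,\dots,x_d$, the column of their $k$-th powers is $X^k$. N\'eron models are
the locally finite type models of \cite[Chapter 10]{BLR}.

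\section{Witt vectors and the Artin--Hasse exponential}

The basic facts below can be found in \cite{Ha} and \cite{Zi}. For a ring $R$,
let $\W(R)$ be the ring of big Witt vectors. Its additive group is $1+tR[[t]]$,
which we write additively. The ghost components $w_k\colon\W(R)\to R$ are given
by $tx'/x=\sum_{k\ge1}w_k(x)t^k$. They are ring homomorphisms, and they determine
$x$ if $R$ is torsion-free. Put $[a]=(1-at)^{-1}$ and $\V_mx=x(t^m)$, and let
$\F_m$ be the Frobenius operators. Then
$$
w_k([a])=a^k,\qquad w_k(\F_mx)=w_{km}(x),\qquad w_k(\V_mx)=m\,w_{k/m}(x),
$$
where the last expression is zero if $m\nmid k$.

If $\omega_1,\dots,\omega_n$ is a $\Z$-basis of $R$, successive approximation
shows that each element of $\W(R)$ has a unique expansion
\begin{equation}\label{expand}
\sum_{m\ge1}\sum_{j=1}^n a_{m,j}\V_m[\omega_j],\qquad a_{m,j}\in\Z.
\end{equation}
The same holds for $\W(R\otimes\Z_p)$ with $a_{m,j}\in\Z_p$.

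Let $W(R)$ be the ring of $p$-typical Witt vectors $x=\sum_{j\ge0}\V^j[x_j]$. Its
operators satisfy $\F\V=p$ and $\V x\cdot y=\V(x\cdot\F y)$. If $R$ is a
$\Z_{(p)}$-algebra, there is a natural isomorphism of $\Z_{(p)}$-algebras
\begin{equation}\label{split}
\W(R)\cong\prod_{p\nmid m}W(R),\qquad x\mapsto(x^{(m)}),
\end{equation}
where $x^{(m)}$ has ghost components $w_m(x),w_{mp}(x),w_{mp^2}(x),\dots$. It
takes $\F_p,\V_p$ to $\F,\V$. The inclusion of the factor $m=1$ is
$$
x\mapsto E(x,t)=\prod_{j\ge0}\mathrm{AH}(x_jt^{p^j}),\qquad
\mathrm{AH}(z)=\exp\sum_{j\ge0}z^{p^j}/p^j.
$$

Now let $K$ be a finite extension of $\Q_p$, with maximal ideal
$\m_K\subset\cO_K$. Put $W_K=W(\cO_K)$. This is a local ring and a free
$\Z_p[[\V]]$-module of finite rank. Let $\hW_K$ consist of the vectors whose
components lie in $\m_K$ and tend to zero. Similarly, let
$\m_K\langle t\rangle$ consist of the power series whose coefficients lie in
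$\m_K$ and tend to zero. Then $\hW_K$ is an ideal of $W_K$ stable under $\F$ and
$\V$, and the maps $x\mapsto x^{(1)}$ and $E(\,\cdot\,,t)$ make it a direct
summand of $1+t\m_K\langle t\rangle$. Indeed, modulo each power of $\m_K$ these
are standard properties of the formal group of Witt vectors.

Hence $E(y)=E(y,1)$ is a homomorphism $\hW_K\to K^\times$ with $E(\V y)=E(y)$.
It gives Cartier's pairing
\begin{equation}\label{pair}
W_K\times\hW_K\to K^\times,\qquad\langle x,y\rangle=E(xy),\qquad
\langle\V x,y\rangle=\langle x,\F y\rangle.
\end{equation}

\begin{lemma}\label{divide}
Let $e$ be the ramification index of $K/\Q_p$. If $p^h>e/(p-1)$, then
$\F^{h+k}\hW_K\subset p^k\hW_K$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Write $y\in\hW_K$ as $\sum_{r<k}\V^r[y_r]+\V^ky'$. Then
$$
\F^{h+k}y=\sum_{r<k}p^r\bigl[y_r^{p^{h+k-r}}\bigr]+p^k\F^hy'.
$$
Fix $r<k$ and put $j=k-r$, $c=y_r^{p^{h+j}}$. Normalizing the valuation by
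$v(p)=1$, we have $v(c)>p^j/(p-1)\ge j+1/(p-1)$. The coefficient of $t^m$ in
$(1-ct)^{-1/p^j}$ has valuation at least $m(v(c)-j-1/(p-1))$. So this series lies
in $1+t\m_K\langle t\rangle$, and projecting it to $\hW_K$ gives
$[c]\in p^j\hW_K$.
\end{proof}

\section{Curves on N\'eron models}

Let $T$ be a $d$-dimensional torus over $L$ split over $K$, with cocharacter
lattice $\Y$ and N\'eron model $\T$. For an $L$-algebra $R$ we have
$T(R)=(\Y\otimes(R\otimes_LK)^\times)^G$. In particular, $\Lie\T$ is a lattice in
$\Lie T=(\Y\otimes K)^G$.

Let $\U$ be the Weil restriction to $\cO_L$ of the N\'eron model of $T_K$. It
contains the Weil restriction $\U_0$ of the split $\cO_K$-torus $\Y\otimes\Gm$ as
an affine open subgroup.

\begin{prop}[{\cite[Section 10.1, Propositions 3 and 4]{BLR}}]\label{blr}
{\rm(i)} N\'eron models commute with extensions of discrete valuation rings of
characteristic $0$ which preserve a uniformizer and induce a separable extension
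of residue fields.

{\rm(ii)} $\T$ is the group smoothening of the schematic closure of $T$ in $\U$.
\end{prop}

Over a discrete valuation ring, a group smoothening is a finite composite of
dilatations \cite[Section 7.1]{BLR}. So the natural morphism
$\iota\colon\T\to\U$ is affine over each local ring of $\cO_L$.

Let $\hat\T$ be the completion of $\T$ along the unit section. A \emph{curve} on
$\T$ is a morphism $\Spf\cO_L[[t]]\to\hat\T$ that preserves the origin. The
curves form a subgroup $\cC(\T)$ of the group $(\Y\otimes\W(K))^G$ of curves on
$T$. We extend $w_k$, $\F_m$, $\V_m$ to $\Y\otimes\W(K)$ by acting on the second
factor. A curve $\gamma$ has tangent vector $w_1(\gamma)$ and logarithm
$\sum_kw_k(\gamma)t^k/k$.

\begin{theorem}\label{curves}
We have $\cC(\T)=(\Y\otimes\W(\cO_K))^G$ and $\Lie\T=w_1(\cC(\T))$.
\end{theorem}

\begin{proof}
The second equality holds because $\T$ is smooth. The morphism $\iota$ takes a
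curve on $\T$ to a curve on $\U_0$, that is, to an element of
$\Y\otimes\W(\cO_K)$. This gives one inclusion in the first equality.

Conversely, let $\gamma\in(\Y\otimes\W(\cO_K))^G$. It suffices to show that
$\gamma$ is a curve on $\T$ over the localization $\cO$ of $\cO_L$ at each
maximal ideal. Let $\pi$ be a uniformizer of $\cO$, put $A=\cO[[t]]$, and let $H$
be the coordinate ring of the affine scheme $\iota^{-1}(\U_0)_\cO$. The element
$\gamma$ defines a point of $\U_0(A)$. Being invariant, it also defines a point
of $T(A[1/\pi])$, and so a homomorphism $H\to A[1/\pi]$.

Since $\cO/\pi$ is finite, Proposition~\ref{blr}\,(i) applies to
$\cO\subset A_{(\pi)}$. Thus our point extends to a point of $\T(A_{(\pi)})$. As
$\U$ is separated, its image under $\iota$ is the given point of $\U_0$.
Therefore $H$ maps into $A[1/\pi]\cap A_{(\pi)}=A$. The resulting point of
$\T(A)$ is the unit section at $t=0$, because this is so on the generic fibre.
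\end{proof}

We use a basis of $\Y$ to write elements of $\Y\otimes K$ as columns.

\begin{prop}\label{log}
Let $\gamma_1,\dots,\gamma_d$ be curves on $\T$ whose tangent vectors form a basis
of $\Lie\T$. Let $B_k$ be the matrix with columns $w_k(\gamma_i)$. Then
$\sum_{k\ge1}B_1^{-1}B_kX^k/k$ is the logarithm of a formal group law over
$\cO_L$ which represents $\hat\T$. The same holds over any localization of
$\cO_L$.
\end{prop}

\begin{proof}
The morphism $\Spf\cO_L[[X]]\to\hat\T$, $X\mapsto\sum_i\gamma_i(x_i)$, is
bijective on tangent spaces, hence an isomorphism. Its composite with the
logarithm of $T$ is $\sum_kB_kX^k/k$. Multiplication by $B_1^{-1}$ makes the
linear term equal to $X$.
\end{proof}

\section{Tate cohomology of Witt vectors}

In this section $L$ is a finite extension of $\Q_p$. Until Theorem~\ref{kill}, we
assume that $K/L$ is totally ramified of degree $p^a$.

\begin{lemma}\label{h1}
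$H^1(G,W_K)=H^1(G,\hW_K)=0$.
\end{lemma}

\begin{proof}
The vanishing of the first group is \cite[Theorem 1.2]{HP}. The unit group of the
Tate algebra $K\langle t\rangle$ is $K^\times\times(1+t\m_K\langle t\rangle)$, so
it has the $G$-module $\hW_K$ as a direct summand. By Galois descent,
$H^1(G,K\langle t\rangle^\times)$ embeds in the Picard group of
$L\langle t\rangle$. The latter ring is a principal ideal domain.
\end{proof}

When $a=1$, let $b\ge1$ be the ramification break of $K/L$. Recall from
\cite[V, \S3 and XV, \S2]{Se1} that
\begin{equation}\label{serre}
\Tr\m_K^j=\m_L^{\lceil(j+(p-1)b)/p\rceil},\quad
1+\m_L^{b+1}\subset\Nm K^\times,\quad 1+\m_L^b\not\subset\Nm K^\times.
\end{equation}

\begin{lemma}\label{degp}
If $a=1$, then \eqref{pair} induces a pairing of finite groups
$$
W_L/\Tr W_K\ \times\ \hW_L/\Tr\hW_K\longrightarrow L^\times/\Nm K^\times
$$
which is non-degenerate on both sides.
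\end{lemma}

\begin{proof}
The pairing is well defined because $E\circ\Tr=\Nm\circ E$. Let $W(\m_L^i)$ be
the ideal of vectors with all components in $\m_L^i$. For $i\ge1$, addition in
$W(\m_L^i)/W(\m_L^{i+1})$ is componentwise. Given $i\ge0$, put $j=i$ if $i\le b$,
and $j=b+p(i-b)$ if $i>b$. We claim that
\begin{equation}\label{trace}
\Tr[c]\equiv[\Tr c]+\V[\Nm c]\pmod{W(\m_L^{i+1})}\qquad\text{for }c\in\m_K^j.
\end{equation}
For $i=0$ this is the identity $p[c]=\V[c^p]$ over the residue field. Let
$i\ge1$. Then $\Tr c$ and $\Nm c$ lie in $\m_L^i$. The other elementary symmetric
functions of the conjugates of $c$ lie in $\Tr\m_K^{j+1}\subset\m_L^{i+1}$, since
$G$ acts freely on its non-empty proper subsets. Hence
$\prod_\sigma(1-\sigma(c)t)\equiv(1-t\Tr c)(1-t^p\Nm c)$ modulo $\m_L^{i+1}$,
which proves \eqref{trace}.

As a map $\m_K^j\to\m_L^i/\m_L^{i+1}$, the trace is zero for $i<b$ and onto for
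$i\ge b$. The norm is onto for $i\le b$ and zero for $i>b$. We use the elements
$\Tr\V^r[c]$ to clear the components of a vector in $W(\m_L^i)$ modulo
$\m_L^{i+1}$. If $i<b$, we can clear all components but the zeroth. If $i>b$, we
can clear all of them. If $i=b$, in $W_L$ we clear all components by working
upwards from the zeroth. In $\hW_L$ only finitely many components are non-zero
modulo $\m_L^{b+1}$, and working downwards we clear all but the zeroth.

Do this for each $i$ in turn, setting aside the zeroth component whenever it
remains. The corrections converge in $W_K$. For a vector in $\hW_L$ they converge
in $\hW_K$, since each step uses finitely many terms. So all classes in the two
quotients have representatives
$$
x=\sum_{i=0}^{b-1}[x_i],\qquad y=\sum_{i=1}^{b}[y_i],
$$
where $x_i$ and $y_i$ run through fixed sets of representatives for
$\m_L^i/\m_L^{i+1}$ containing $0$. In particular, both quotients are finite.

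Let $x_i$ be the first non-zero term of $x$. For $c\in\m_L^{b-i}$ we have
$[c]\in\hW_L$ and $\langle x,[c]\rangle\equiv1+x_ic$ modulo $\m_L^{b+1}$. By
\eqref{serre}, this is not a norm for a suitable $c$. The same argument applies
to $\langle[c],y\rangle$.
\end{proof}

We need two general facts about Tate cohomology.

\begin{prop}[{\cite[XII, \S6]{CE}, \cite[IX, Theorem 12]{Se1}}]\label{tate}
Let $G$ be a finite $p$-group.

{\rm(i)} For any $G$-module $B$, the cup product identifies $\hH^i(G,B^\vee)$ with
$\hH^{-1-i}(G,B)^\vee$.

{\rm(ii)} Suppose that a map of $G$-modules $A\to A'$ is surjective on $\hH^0$,
bijective on $H^1$ and injective on $H^2$. Then
$\hH^i(G,\Y\otimes A)\to\hH^i(G,\Y\otimes A')$ is bijective for every $i$ and
every $G$-lattice $\Y$.
\end{prop}

Let $\Y^*$ be the lattice dual to $\Y$. The pairing \eqref{pair}, followed by the
invariant map $H^2(G,K^\times)\to\Q/\Z$, defines homomorphisms
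$$
\alpha^i_\Y\colon\hH^i(G,\Y\otimes W_K)\longrightarrow
\hH^{2-i}(G,\Y^*\otimes\hW_K)^\vee.
$$

\begin{prop}\label{dual}
The map $\alpha^i_\Y$ is bijective for every $i$ and every $G$-lattice $\Y$.
\end{prop}

\begin{proof}
Let $(A,B)$ stand for either $(W,\hW)$ or $(\hW,W)$. We first prove by induction
on $a$ that a class $\xi\in H^2(G,A_K)$ vanishes if $\xi\cup y=0$ in
$H^2(G,K^\times)$ for all $y\in B_L$. For $a=1$ this follows from
Lemma~\ref{degp} and the periodicity of cyclic cohomology. For $a>1$, take a
normal subgroup $H$ of index $p$, with fixed field $M$. For $y\in B_M$ we have
$$
\cores(\res\xi\cup y)=\xi\cup\Tr_{M/L}y=0.
$$
Corestriction is injective on Brauer groups of $p$-adic fields, so $\res\xi=0$ by
induction. By Lemma~\ref{h1} for $K/M$, the class $\xi$ is inflated from
$H^2(G/H,A_M)$. Inflation is injective on relative Brauer groups, so the case
$a=1$ gives $\xi=0$.

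Thus $\alpha^2_\Z$ is injective, and $H^2(G,\hW_K)$ embeds in
$\hH^0(G,W_K)^\vee$. The group $\hH^0(G,W_K)$ is finite by Lemma~\ref{degp} and
the transitivity of the trace. Dualizing the embedding, we see that
$\alpha^0_\Z$ is surjective. By Lemma~\ref{h1}, $\alpha^1_\Z$ is bijective.

It remains to realize $\alpha$ by a map of modules. Put
$D=I^{\otimes3}\otimes\Q/\Z$, where $I$ is the augmentation ideal of $\Z[G]$.
Dimension shifting gives $H^2(G,D)=\hH^{-1}(G,\Q/\Z)\subset\Q/\Z$. By
Proposition~\ref{tate}\,(i), the cup product then identifies
$\hH^i(G,\Hom(B,D))$ with $\hH^{2-i}(G,B)^\vee$ for every $G$-module $B$. Taking
$B=K^\times$ and $i=0$, we obtain an equivariant map $K^\times\to D$ which
induces the invariant map on $H^2$. Composing it with \eqref{pair} gives an
equivariant map $W_K\to\Hom(\hW_K,D)$. Since
$\Y\otimes\Hom(\hW_K,D)=\Hom(\Y^*\otimes\hW_K,D)$, this map induces all the
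$\alpha^i_\Y$. Now apply Proposition~\ref{tate}\,(ii).
\end{proof}

\begin{theorem}\label{kill}
Let $K/L$ be any Galois extension of finite extensions of $\Q_p$, and let $e$ be
the ramification index of $K/\Q_p$.

{\rm I.} If $p^h>e/(p-1)$, then $\V^h$ kills $\hH^i(G,\Y\otimes W_K)$ for every
$i$ and every $G$-lattice $\Y$. If $K/L$ is tamely ramified, these groups vanish.

{\rm II.} If $K/L$ is ramified of degree $p$ with break $b\ge p^h$, then $\V^h$
does not kill $\hH^0(G,W_K)$.
\end{theorem}

\begin{proof}
I. Let $M$ be the fixed field of the wild inertia group, and choose $c\in\cO_M$
with $\Tr_{M/L}c=1$. Then $u=\Tr_{M/L}[c]$ is a unit of $W_L$, and
$\cores([c]\res\xi)=u\xi$ for every class $\xi$. So restriction to the wild
inertia group is injective. This settles the tame case. It also lets us assume
that $K/L$ is totally ramified of degree $p^a$. Note that $a\le h$, because
$p^a\le e<p^{h+1}$.

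Put $H=\hH^i(G,\Y\otimes W_K)$ and $H'=\hH^{2-i}(G,\Y^*\otimes\hW_K)$. Both groups
are killed by $p^a$. By Proposition~\ref{dual} and \eqref{pair}, we have
$H=(H')^\vee$, and $\V$ on $H$ is the transpose of $\F$ on $H'$. We must therefore
show that $\F^h$ kills $H'$.

The group $\hW_K$ is torsion-free. By Lemma~\ref{divide},
$\theta_k=p^{-k}\F^{h+k}$ is an equivariant endomorphism of it, and
$$
\F^{h+k}=p^k\theta_k,\qquad \F^h=\theta_k\V^k.
$$
The first identity shows that $\F^{h+a}$ kills $H'$, so $\V^{h+a}$ kills $H$.
Since $H$ is finitely generated over $\Z_p[[\V]]$, it is finite, and so is $H'$.
By Fitting's lemma, $H'=\ker\V^k\oplus\V^kH'$ for some $k\ge h$. The second
identity shows that $\F^h$ kills the first summand. It kills the second because
$\F^h\V^k=p^h\V^{k-h}$ and $h\ge a$.

II. Let $\pi$ be a uniformizer of $L$. For $c\in\m_L^{b-p^h}$ we have
$$
\langle\V^h[c],[\pi]\rangle=\mathrm{AH}(c\pi^{p^h})\equiv1+c\pi^{p^h}
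\pmod{\m_L^{b+1}}.
$$
For a suitable $c$ this is not a norm, and then $\V^h[c]$ is not a trace.
\end{proof}

\section{Tori over number fields}

Let $L$ be a number field, and let $T$, $\Y$, $\T$ be as in Section~2. Call $p$
\emph{wild} if some prime of $K$ above $p$ is wildly ramified over $L$. In that
case, let $e_p$ be the largest ramification index over $\Q$ of such a prime. Put
$$
N=\prod_{p\text{ wild}}p^{h_p},\qquad
p^{h_p}=\text{the least power of $p$ greater than }\frac{e_p}{p-1}.
$$

\begin{prop}\label{global}
The operator $\V_N$ kills $\hH^i(G,\Y\otimes\W(\cO_K))$ for every $i$.
\end{prop}

\begin{proof}
The group is killed by $|G|$, so we may treat its primary parts separately. By
\eqref{expand}, multiplication by $p$ is bijective on
$\W(\cO_K\otimes\Z_p)/\W(\cO_K)$. Hence the $p$-primary part is
$\hH^i(G,\Y\otimes\W(\cO_K\otimes\Z_p))$. By \eqref{split} and Shapiro's lemma,
this is a product of groups $\hH^i(G_\gP,\Y\otimes W_{K_\gP})$, where $\gP\mid p$
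and $G_\gP$ is the decomposition group. By Theorem~\ref{kill}, it is killed by
$\V_p^{h_p}$ if $p$ is wild, and it vanishes otherwise.
\end{proof}

Fix a $\Z$-basis $\omega_1,\dots,\omega_n$ of $\cO_K$. Consider families
$y=(y_{m,j})$ of elements of $\Y$, indexed by the divisors $m$ of $N$ and by
$1\le j\le n$. Define their \emph{power sums}
$$
P_k(y)=\sum_{\sigma\in G}\ \sum_{m\mid(k,N)}\ \sum_{j=1}^n
m\,\sigma(y_{m,j})\otimes\sigma(\omega_j)^{k/m}\in\Y\otimes\cO_K.
$$
They depend linearly on $y$. Thus
$$
\cA=\{y: P_k(y)=0\text{ for every divisor $k<N$ of }N\}
$$
is the kernel of an explicit finite integer matrix. Finally, put
$$
\kappa(k)=\prod_{\ell\mid k}\bigl(1-\ell^{\varphi(N)}\bigr).
$$

\begin{theorem}\label{main}
Let $T$ be any torus over a number field $L$, let $K/L$ be a finite Galois
extension which splits it, and let $\T$ be its N\'eron model.

{\rm I.} $\Lie\T=N^{-1}P_N(\cA)$.

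{\rm II.} Let $y^1,\dots,y^d\in\cA$ be such that the vectors $P_N(y^i)$ form an
$\cO_L$-basis of $P_N(\cA)$. Let $B_k$ be the matrix with columns
$P_{kN}(y^1),\dots,P_{kN}(y^d)$. Then
$$
\lambda(X)=\sum_{k\ge1}\kappa(k)\,B_1^{-1}B_k\,\frac{X^k}{k}
$$
is the logarithm of a formal group law over $\cO_L$ which represents $\hat\T$.

{\rm III.} Let $T'$ be another torus split over $K$, with matrices $B'_k$ as in
{\rm II}. If a morphism $T\to T'$ has matrix $C$ on cocharacters, the induced
homomorphism of formal group laws has linear coefficient $(B'_1)^{-1}CB_1$.
\end{theorem}

\begin{proof}
For $y\in\cA$, put
$$
c=\Tr\sum_{m\mid N}\sum_{j=1}^ny_{m,j}\otimes\V_m[\omega_j],\qquad
z=\sum_{m\ge1}\mu(m)m^{\varphi(N)-1}\V_m[1]\in\W(\Z),
$$
where $\mu$ is the M\"obius function. Then $w_k(c)=P_k(y)$ and
$w_k(z)=\kappa(k)$. The element
$\gamma(y)=N^{-1}z\cdot\F_Nc$ of $(\Y\otimes\W(K))^G$ therefore satisfies
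\begin{equation}\label{ghost}
w_k(\gamma(y))=N^{-1}\kappa(k)P_{kN}(y).
\end{equation}

We claim that $\gamma(y)$ is a curve on $\T$. By Theorem~\ref{curves}, it suffices
to show that it is integral at every $p$. This is clear if $p\nmid N$. Let
$p\mid N$ and $h=h_p$, and apply \eqref{split} to $\cO_K\otimes\Z_{(p)}$. We need
every component $z^{(m)}(\F_Nc)^{(m)}$ to be divisible by $p^h$.

First let $m=1$. The first $h$ ghost components of $(\F_{N/p^h}c)^{(1)}$ are
$$
P_{N/p^h}(y),\ \dots,\ P_{N/p}(y),
$$
and they vanish because $y\in\cA$. So this vector equals $\V^hx$ with $x$
integral, and $(\F_Nc)^{(1)}=\F^h\V^hx=p^hx$. Now let $m>1$. Since $\kappa$ is
multiplicative, $z^{(m)}=\kappa(m)z^{(1)}$. The integer $m$ has a prime factor
$\ell\ne p$, and $p^h$ divides $1-\ell^{\varphi(N)}$ by Euler's theorem. So $p^h$
divides $\kappa(m)$, and the claim follows.

In particular, $N^{-1}P_N(\cA)\subset\Lie\T$. Conversely, let $\gamma$ be any
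curve on $\T$. Proposition~\ref{global} for $i=0$ shows that $\V_N\gamma$ is a
trace. By \eqref{expand}, we can write
$$
\V_N\gamma=\Tr\sum_{m\ge1}\sum_{j=1}^ny_{m,j}\otimes\V_m[\omega_j].
$$
Let $y$ consist of the $y_{m,j}$ with $m\mid N$. For $k\mid N$, the other terms do
not contribute to $w_k$, so $P_k(y)=w_k(\V_N\gamma)$. Hence $y\in\cA$ and
$P_N(y)=Nw_1(\gamma)$. This proves I.

Part II follows from \eqref{ghost} and Proposition~\ref{log}, applied to the
curves $\gamma(y^i)$. In the resulting coordinates, the bases of the two Lie
algebras are the columns of $N^{-1}B_1$ and $N^{-1}B'_1$. This gives III.
\end{proof}

A basis as in II exists whenever $\Lie\T$ is free, and so always for $L=\Q$. If
$\Lie\T$ is not free, no formal group law over $\cO_L$ can represent $\hat\T$. The
same proof then gives II over each localization of $\cO_L$ over which the
$P_N(y^i)$ form a basis, and such localizations cover the base. The proof also
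applies when $L$ is a finite extension of $\Q_p$, with a $\Z_p$-basis $\omega_j$
and with $y_{m,j}\in\Y\otimes\Z_p$. If $K/L$ is tame, then $N=1$, there are no
equations to solve, and the factors $\kappa(k)$ may be omitted.

\medskip\noindent{\bf Remark.} The exponents $h_p$ cannot be lowered in general.
Let $\zeta_p$ be a primitive $p$-th root of unity, let $r\ge1$, and take
$$
K=\Q(\varpi),\qquad L=\Q(\varpi^p),\qquad\varpi^{pr}=1-\zeta_p.
$$
Then $K/L$ is cyclic of degree $p$, and its break above $p$ is
$pr=e_p/(p-1)$. Suppose that part I held for $T=\Gm$ with $p^h$ in place of $N$,
where $h<h_p$. Then every element of $\cO_L$ would be the zeroth component of some
$x\in W(\cO_L\otimes\Z_p)$ such that $\V^hx$ is a trace. These $x$ generate
$W(\cO_L\otimes\Z_p)$ over $\Z_p[[\V]]$, which contradicts Theorem~\ref{kill},\,II.
The same applies to $\Gm\times T'$ for any torus $T'$ split over $K$.

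\section{Tori split over an abelian extension of $\Q$}

Now let $L=\Q$, and let $T$ split over an abelian extension. Put
$\zeta_k=e^{2\pi i/k}$. By the Kronecker--Weber theorem we may take
$K=\Q(\zeta_q)$ and $G=(\Z/q\Z)^\times$. Write $q=q_0r$, where $q_0$ is the
product of the primes dividing $q$. The case treated in \cite{DGX} is $r=1$.

For $m\mid r$, let $G_m$ be the kernel of $G\to(\Z/q_0m\Z)^\times$. It has order
$r/m$. The \emph{level} of a character of $G$ is the least $m\mid r$ such that its
conductor divides $q_0m$. Let $\eps_m\in\Q[G]$ be the sum of the idempotents of
the characters of level $m$. Put
$$
\Y_m=\Y^{G_m},\qquad\Y_m^-=\sum_{p\mid m}\Y_{m/p}.
$$

\begin{lemma}\label{basis}
There are a basis $y_1,\dots,y_d$ of $\Y$ and divisors $m_1,\dots,m_d$ of $r$ such
that, for every $m\mid r$, the $y_i$ with $m_i\mid m$ form a basis of $\Y_m$.
\end{lemma}

\begin{proof}
We first show that $\Y_m/\Y_m^-$ is torsion-free, working over $\Z_{(\ell)}$. If
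$p\mid m$ and $p\ne\ell$, averaging over the group $G_{m/p}/G_m$ of order $p$
projects $\Y_m$ onto $\Y_{m/p}$. These projectors commute. Hence the quotient $Z$
of $\Y_m$ by the sum of their images is a direct summand of the $G$-module
$\Y_m$. If $\ell\mid m$, the image of $\Y_{m/\ell}$ in $Z$ is $Z^{G_{m/\ell}}$,
and the quotient by it is again torsion-free.

Thus $\Y_m/\Y_m^-$ is free, of rank $\dim\eps_m(\Y\otimes\Q)$. For each $m$, lift
a basis of it to $\Y_m$ and give the lifted vectors the label $m_i=m$. By
induction on $m$, the $y_i$ with $m_i\mid m$ generate $\Y_m$. Their number is the
rank of $\Y_m$.
\end{proof}

Fix such a basis, and let $\rho(\sigma)$ be the matrix of $\sigma\in G$ in it. For
$y\in\Y_m$, define a curve on $\T$ by
$$
c_m(y)=\sum_{\sigma\in G/G_m}\sigma y\otimes[\sigma\zeta_{q_0m}].
$$
If $m\mid m'\mid r$, the $G_m$-conjugates of $\zeta_{q_0m'}$ are all the
$(m'/m)$-th roots of $\zeta_{q_0m}$. Consequently,
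\begin{equation}\label{dist}
\sum_{\sigma\in G_m/G_{m'}}[\sigma\zeta_{q_0m'}]=\V_{m'/m}[\zeta_{q_0m}],\qquad
c_{m'}(y)=\V_{m'/m}c_m(y)\quad(y\in\Y_m).
\end{equation}
Let $\Lambda$ be the ring of formal sums $\sum_{k\ge1}a_k\V_k$ with $a_k\in\Z$. It
is an integral domain. The next proof gives a Witt vector analogue of Leopoldt's
description of the Galois module $\cO_K$ \cite{Le}.

\begin{prop}\label{rees}
There is an isomorphism of $\Lambda$-modules
$$
\cC(\T)\cong\prod_{k\ge1}\Y_{(k,r)}\V_k
$$
which takes $c_m(y)$ to $y\V_m$. The curves $c_{m_i}(y_i)$ form a $\Lambda$-basis
of $\cC(\T)$, and their tangent vectors form a basis of $\Lie\T$.
\end{prop}

\begin{proof}
Let $\zeta$ be a $q$-th root of unity. If a prime $p\mid q$ does not divide its
order, write $\zeta=-\sum_{a=1}^{p-1}\zeta\zeta_p^a$. Repeating this, we see that
the conjugates of the $\zeta_{q_0m}$, $m\mid r$, span $\cO_K$. Hence the
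$[\zeta_{q_0m}]$ generate $\W(\cO_K)$ over $\Lambda[G]$.

Consider the map $\Lambda[G]\to\W(\cO_K)$, $x\mapsto x[\zeta_q]$. By
\eqref{dist}, it takes $\V_m\sum_{\sigma\in G_m}\sigma$ to
$\V_r[\zeta_{q_0m}]$. So it maps
$$
R=\sum_{m\mid r}\Lambda\V_m\,\Z[G]^{G_m}=\prod_{k\ge1}\Z[G]^{G_{(k,r)}}\V_k
$$
onto $\V_r\W(\cO_K)$. By \eqref{expand}, its source and target are free
$\Lambda$-modules of the same rank. Its cokernel is killed by $\V_r$, so it is
injective. Dividing by $\V_r$, we obtain an isomorphism of $\Lambda[G]$-modules
$R\cong\W(\cO_K)$.

The map $y\mapsto\sum_{\sigma\in G}\sigma y\otimes\sigma$ identifies $\Y_m$ with
$(\Y\otimes\Z[G]^{G_m})^G$. Theorem~\ref{curves} now gives the required
isomorphism. It matches $y\V_m$ with $c_m(y)$ because
$\V_mc_r(y)=\V_rc_m(y)$. By Lemma~\ref{basis}, the $y_i\V_{m_i}$ form a
$\Lambda$-basis. So the $d$ corresponding tangent vectors generate $\Lie\T$.
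\end{proof}

For every prime $p$, let $\Pi_p$ be the average of $\rho$ over the inertia group
at $p$. Let $\Delta_p\in G$ be congruent to $1$ modulo the $p$-part of $q$ and to
$p$ modulo its prime-to-$p$ part. Define commuting rational matrices
$$
\Xi(p)=\bigl(pI_d-(p-1)\Pi_p\bigr)\rho(\Delta_p)^{-1},\qquad
A_n=\prod_p\Xi(p)^{v_p(n)}.
$$
For $k\mid r$, let $Q_k$ be the rational matrix whose $i$-th column is
$\eps_{m_i/k}y_i$ if $k\mid m_i$, and zero otherwise. If the $m_i$ are in
increasing order, $Q_1$ is unitriangular. In particular, $Q_1$ is invertible.

\begin{theorem}\label{abel}
Let $T$ be a torus over $\Q$ split over $\Q(\zeta_q)$, where $q$ is arbitrary, and
let $\T$ be its N\'eron model.

{\rm I.} The series
$$
\lambda(X)=Q_1^{-1}\sum_{k\mid r}\sum_{n\ge1}\frac{A_nQ_k}{n}\,X^{nk}
$$
is the logarithm of a formal group law over $\Z$ which represents $\hat\T$.

{\rm II.} Let $T'$ be another such torus. If a morphism $T\to T'$ has matrix $C$
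on cocharacters, the induced homomorphism of formal group laws has linear
coefficient $(Q'_1)^{-1}CQ_1$.
\end{theorem}

\begin{proof}
Since $G$ is abelian, it acts on $\cC(\T)$ through the factor $\Y$. With this
action, $U=\prod_{p\mid q}(1-\Delta_p^{-1}\V_p)$ is an automorphism of $\cC(\T)$
which preserves tangent vectors. By Proposition~\ref{rees}, we may apply
Proposition~\ref{log} to the curves $\gamma_i=U^{-1}c_{m_i}(y_i)$.

To a curve $\gamma$ attach the formal Dirichlet series
$Z(\gamma)=\sum_kw_k(\gamma)k^{-s}$. The operator $\V_k$ multiplies it by
$k^{1-s}$. We extend $y\mapsto Z(c_m(y))$ and $y\mapsto Z(U^{-1}c_m(y))$ linearly
to $\Y_m\otimes\mathbb C$.

Let $y$ be an eigenvector for a character $\psi$ of level $m$ and conductor $f$.
We regard $\psi$ as a primitive Dirichlet character. Then $q_0m=fu$, where $u$ is
the product of the primes that divide $q$ but not $f$. We have
$w_k(c_m(y))=g_\psi(k)y$, where
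$$
g_\psi(k)=\sum_{a\in(\Z/fu\Z)^\times}\psi(a)\zeta_{fu}^{ak}
=g_\psi(1)\,\bar\psi(k)\prod_{p\mid(u,k)}(1-p),\qquad g_\psi(1)\ne0.
$$
Indeed, the Chinese remainder theorem factors this sum into a primitive Gauss sum
modulo $f$ and Ramanujan sums modulo the primes $p\mid u$. Therefore
$$
Z(c_m(y))=g_\psi(1)\,L(s,\bar\psi)\prod_{p\mid u}\bigl(1-\bar\psi(p)p^{1-s}\bigr)\,y.
$$
The operator $U^{-1}$ divides this by
$\prod_{p\mid q}(1-\bar\psi(\Delta_p)p^{1-s})$. The matrix $\Xi(p)$ acts on $y$ as
$\bar\psi(p)$ if $p\nmid f$, and as $p\bar\psi(\Delta_p)$ if $p\mid f$. Hence
$$
Z(U^{-1}c_m(y))=\tau\sum_{n\ge1}A_nn^{-s}y,
$$
where $\tau$ is the unit of $\mathbb C[G]$ that acts as $g_\psi(1)$ on each
$\psi$-eigenspace.

By linearity, this holds for all $y\in\eps_m(\Y\otimes\Q)$. Writing
$y_i=\sum_{k\mid m_i}\eps_{m_i/k}y_i$ and using \eqref{dist}, we get
$$
Z(\gamma_i)=\tau\sum_{n\ge1}A_nn^{-s}\sum_{k\mid m_i}k^{1-s}\eps_{m_i/k}y_i.
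$$
So the matrices of Proposition~\ref{log} are $B_j=\tau\sum_{nk=j}kA_nQ_k$, where
$k\mid r$. In particular, $B_1=\tau Q_1$. This proves I. Part II follows because
$\tau$ commutes with equivariant maps.
\end{proof}

If $r=1$, then $Q_1=I_d$. Since $\rho(\sigma)^{-1}$ is the transpose of the matrix
of $\sigma$ on characters, Theorem~\ref{abel} then becomes
\cite[Theorem 5]{DGX}. For a wild example, let $T$ be the Weil restriction of
$\Gm$ from $\Q(\zeta_4)$, with $G=\{1,\sigma\}$ and $\Y=\Z[G]$. Taking
$y_1=1+\sigma$ and $y_2=1$, we find
$$
\lambda(x_1,x_2)=\Bigl(-\log(1-x_1)-\tfrac12\log(1-x_2^2),\ \
\sum_{j\ge0}\arctan\bigl(x_2^{2^j}\bigr)\Bigr).
$$

Say that a formal group law over $\Z$ is of \emph{Euler form} if its logarithm is
$\sum_k\Theta_kX^k/k$, with integer matrices satisfying $\Theta_1=I_d$ and
$\Theta_{kk'}=\Theta_k\Theta_{k'}$ for all $k,k'$. These laws go back to Honda
\cite{Ho2}, and they are the ones used in \cite{DGX}. They do not suffice in
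general, not even for the example above.

\begin{prop}\label{range}
Let $T$ be any torus over $\Q$. Then $\hat\T$ is represented by a law of Euler
form if and only if $T$ splits over a cyclotomic field and
$\Y=\bigoplus_{m\mid r}\eps_m\Y$.
\end{prop}

\begin{proof}
If the condition holds, choose $y_i\in\eps_{m_i}\Y$. Then $Q_1=I_d$, and $Q_k=0$
for $k>1$. On $\eps_m\Y$ we have $\Pi_p=0$ if $p\mid m$. If $p\nmid m$, the
inertia group at $p$ acts on $\eps_m\Y$ through a group of order dividing $p-1$.
So all $\Xi(p)$ are integral, and the law of Theorem~\ref{abel} is of Euler form.

Conversely, suppose that a law of Euler form represents $\hat\T$. Let $K$ be a
Galois splitting field and $\rho$ the representation on $\Y$. The coordinate axes
are curves whose matrices of ghost components are $B\Theta_k$, with
$\det B\ne0$. Let $\gP\nmid\det B$ be an unramified prime of $K$ above $p$, with
Frobenius element $\phi$. By Dwork's lemma,
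$w_{p^{j+1}}\equiv\phi\circ w_{p^j}$ modulo $\gP^{j+1}$ on $\W(\cO_K)$. The columns
of $B$ are invariant, so $\phi(B)=\rho(\phi)^{-1}B$. Hence
$$
\bigl(\Theta_p-B^{-1}\rho(\phi)^{-1}B\bigr)\Theta_p^j\equiv0\pmod{\gP^{j+1}}
\qquad(j\ge0).
$$
The case $j=0$ shows that $\Theta_p$ is invertible modulo $\gP$. Letting $j$ grow,
we get $\Theta_p=B^{-1}\rho(\phi)^{-1}B$. By Chebotarev's theorem, every
$\rho(\sigma)$ has the form $B\Theta_pB^{-1}$. Thus $\rho(G)$ is abelian and
commutes with every $B\Theta_kB^{-1}$.

We may now take $K$ cyclotomic. The coordinate axes define an additive section
$S\colon\Lie\T\to\cC(\T)$ of $w_1$, with $w_k(S(v))=B\Theta_kB^{-1}v$. It commutes
with the action of $G$ through $\Y$. Proposition~\ref{rees} identifies $w_1$ with
the projection $\prod_k\Y_{(k,r)}\V_k\to\bigoplus_{m\mid r}\Y_m/\Y_m^-$. So the
coefficient of $\V_m$ in $S$ gives an equivariant section of
$\Y_m\to\Y_m/\Y_m^-$. The image of this section is fixed by $\eps_m$, and these
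images generate $\Y$.
\end{proof}

\section{Homomorphisms of formal completions}

We return to an arbitrary number field $L$.

\begin{lemma}\label{faithful}
The $\Fp[G]$-module $\W(\cO_K)/p$ is faithful.
\end{lemma}

\begin{proof}
By \eqref{expand} and \eqref{split}, it has $M=W(\cO_K\otimes\Z_p)/p$ as a direct
summand. This is a free $\Fp[[\V]]$-module with $M/\V M=\cO_K/p$. By
Theorem~\ref{kill} and Shapiro's lemma, a power of $\V$ kills the Tate cohomology
of $M$ for every subgroup of $G$. So $M[1/\V]$ is cohomologically trivial, and
hence projective over $\Fp((\V))[G]$.

The Brauer character of $M[1/\V]$ is that of $M/\V M$. By the normal basis
theorem, it is $[L:\Q]$ times the regular character. A projective module is
determined by its Brauer character \cite[\S\S16.1, 18.2]{Se2}. Thus $M[1/\V]$ is
free and non-zero.
\end{proof}

\begin{theorem}\label{full}
Let $T$, $T'$ be any tori over a number field $L$, with N\'eron models $\T$, $\T'$.
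Then the natural map $\Hom_L(T,T')\to\Hom_{\cO_L}(\hat\T,\hat\T')$ is bijective.
\end{theorem}

\begin{proof}
Let $K$ split both tori. In characteristic $0$, homomorphisms of either kind are
determined by their tangent maps, which gives injectivity. Let
$f\colon\hat\T\to\hat\T'$ be a homomorphism. Its tangent map extends to an
equivariant $K$-linear map $D\colon\Y\otimes K\to\Y'\otimes K$, and
$w_k(f\circ\gamma)=Dw_k(\gamma)$ for every curve $\gamma$ on $\T$. It suffices to
prove that $D\Y\subset\Y'$.

Choose $d$ curves on $\T$ with $L$-linearly independent tangent vectors, and let
$B_k$ be their matrices of ghost components. Denote entrywise $p$-th powers by a
superscript $[p]$. Since $w_p\equiv w_1^p$ modulo $p$ on $\W(\cO_K)$, for almost
all primes $\gP\mid p$ of $K$ we have
$$
DB_1^{[p]}\equiv DB_p\equiv(DB_1)^{[p]}\equiv D^{[p]}B_1^{[p]}\pmod\gP.
$$
So each entry $x$ of $D$ satisfies $x^p\equiv x$ modulo almost all $\gP$. Then
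almost all primes split completely in $\Q(x)$, and $x\in\Q$ by Kronecker's
theorem.

Suppose that $D$ is not integral. Then some integer multiple of $D$ equals $C/p$,
where $C\colon\Y\to\Y'$ is non-zero modulo $p$. The map $C\otimes1$ takes
$\cC(\T)$ into $p\,\cC(\T')$. Choose $y\in\Y$ and a linear form $l\colon\Y'\to\Z$
with $p\nmid l(Cy)$. Apply $(l\circ C)\otimes1$ to the curves $\Tr(y\otimes x)$,
$x\in\W(\cO_K)$. We find that the non-zero element
$\sum_\sigma l(C\sigma y)\sigma$ of $\Fp[G]$ kills $\W(\cO_K)/p$. This contradicts
Lemma~\ref{faithful}.
\end{proof}

\begin{cor}
Two tori over a number field are isomorphic if and only if the completions of
their N\'eron models are isomorphic.
\end{cor}

\end{document}
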